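# Maximizing All-Paths Phylogenetic Diversity: A Linear Kernel and Faster Algorithms for Tree-Like Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The all-paths phylogenetic diversity of a set of taxa in a rooted network is the weight of all edges from which the set can be reached. Max-All-Paths-PD (MapPD) asks whether $k$ taxa can attain diversity $D$. Jones and Schestag gave a kernel with $O(r^2)$ vertices and edges, where $r$ is the number of edges whose removal turns the network into a tree. We give a kernel with at most $16r$ vertices and $17r$ edges, computed with linearly many arithmetic operations. Its number of edges is optimal up to a constant factor unless P = NP. Answering a question of the same authors, we observe that there is no polynomial kernel for the number of reticulations unless NP ⊆ coNP/poly. We also improve their $O^*(9^{\mathrm{tw}})$ algorithm for treewidth to $O^*(3^{\mathrm{tw}})$, and to $O^*(2^{\mathrm{tw}})$ for polynomially bounded weights. For such weights, we finally show that the recently announced subexponential algorithms for #3-SAT make MapPD subexponential in the level of the network.

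## 1 Introduction

A conservation program that can protect only some species needs a way to compare its options. Faith [7] proposed to score a set of species by the total length of the branches joining it to the root of a phylogenetic tree. A best set of $k$ species can then be found greedily [14, 17].

Hybridization and gene transfer produce histories that are networks rather than trees. The all-paths measure [2, 19] extends Faith's score by counting every edge that has a protected species below it. Maximizing this measure is the NP-hard problem MapPD [2]. We study how much easier the problem becomes when the network is close to a tree.

**Related work.** The closest work is that of Jones and Schestag [12]. They solve MapPD in $O^*(2^{\mathrm{ret}})$ time, where ret counts the reticulations, and in $O^*(9^{\mathrm{tw}})$ time. They also give a kernel with $O(r^2)$ vertices and edges and $O(r^8)$ bits, where $r=|E|-|V|+1$, and ask whether ret admits a polynomial kernel.

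Smaller bases are known for two parameters that are at least the treewidth. The problem can be solved in $O^*(2^{\mathrm{sw}})$ time for scanwidth [10] and in $O^*(3^{\mathrm{nsw}})$ time for node scanwidth [11]. The latter algorithm also allows costs on the taxa.

Two recent preprints [3, 13] refute the Exponential Time Hypothesis. Hajiaghayi and Mittal [9] derive and survey consequences for weighted problems. We use these preprints only in Corollary 4.6, and none of our lower bounds assumes ETH or SETH.

**Our contribution.** Our main result, in Section 5, is a kernel with linearly many vertices and edges. We set aside at most ret taxa and assign to every other taxon an interval that contains its possible contribution to an optimal solution. No number lies in more than $2r$ of these intervals, taken half-open. Two thresholds therefore settle all but $6r$ taxa at once. The proof does not use the reduction rules of [12].

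Section 3 answers the question about ret by combining a known reduction with a known lower bound. Section 4 gives the algorithms for treewidth and level. For MapPD, they extend the base 3 of [11] from node scanwidth to treewidth. For polynomially bounded weights, they also extend the base 2 of [10] from scanwidth to treewidth. Table 1 lists the bounds.

*Table 1: Earlier and new bounds for MapPD.*

| | Jones and Schestag [12] | This paper | |
|---|---|---|---|
| Kernel for $r$: vertices and edges | $O(r^2)$ | $O(r)$ | Thm. 5.1 |
| Kernel for $r$: bits | $O(r^8)$ | $O(r^4)$ | Cor. 5.7 |
| Polynomial kernel for ret | open | none unless NP ⊆ coNP/poly | Thm. 3.2 |
| Treewidth | $O^*(9^{\mathrm{tw}})$ | $O^*(3^{\mathrm{tw}})$ and $O^*(2^{\mathrm{tw}}D)$ | Thms. 4.1, 4.2 |
| Level $\ell$ | $O^*(2^{O(\ell)})$ | $O^*(2^{o(\ell)}D)$, using [3, 13] | Cor. 4.6 |

## 2 Preliminaries

The notation $O^*$ hides factors polynomial in the input length. Numbers are encoded in binary. We identify a path with its set of edges.

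**Phylogenetic Networks and Phylogenetic Diversity.** A *network* $\mathcal N=(V,E,\omega)$ is a directed acyclic graph with positive integer edge weights and a unique source $\rho$, the *root*. Its sinks have in-degree one and form the set $X$ of *taxa*. A vertex of in-degree at least two is a *reticulation* and must have out-degree one. The edges entering reticulations are *reticulation edges*. As in [12], networks need not be binary, and vertices of in- and out-degree one are allowed. We write $m=|E|$.

Every vertex is its own ancestor and descendant. The *offspring* of a vertex are the taxa among its descendants. For $S\subseteq X$, let $E_S$ be the set of edges whose head has an offspring in $S$. The *diversity* of $S$ is
$$PD(S)=\omega(E_S)=\sum_{e\in E_S}\omega(e).$$

**Problem Definition and Parameterizations.**

> **Max-All-Paths-PD (MapPD)**
> **Input:** A network $\mathcal N$ and integers $k$ and $D\ge1$.
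> **Question:** Does some $S\subseteq X$ satisfy $|S|\le k$ and $PD(S)\ge D$?

Let ret be the number of reticulations and $q$ the number of reticulation edges. Let $r=|E|-|V|+1$, which is called e-ret in [12]. Summing in-degrees gives
$$\mathrm{ret}\le r\qquad\text{and}\qquad q=r+\mathrm{ret}\le 2r .$$
The *level* $\ell$ is the maximum of $|E(B)|-|V(B)|+1$ over the blocks $B$ of the underlying undirected graph. Thus $\ell\le r$.

**Parameterized Complexity and Kernelizations.** A *kernel* is a polynomial-time map to equivalent instances whose size is bounded in the parameter. Running times stated for treewidth assume that a tree decomposition of width tw of the underlying graph is given.

In polynomial time, a decomposition can be made *nice* without increasing its width [4]. Its root and leaf bags are then empty. Every non-leaf node introduces a vertex, introduces an edge, forgets a vertex, or joins two children with equal bags. Each edge is introduced exactly once.

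We shorten weights in the same way as [12].

**Theorem 2.1** (Frank and Tardos [8]). *Given $w\in\mathbb Q^d$ and $N\in\mathbb N$, one can compute in polynomial time a vector $\bar w\in\mathbb Z^d$ with $\|\bar w\|_\infty\le 2^{4d^3}N^{d(d+2)}$ such that $w\cdot b$ and $\bar w\cdot b$ have the same sign for all $b\in\mathbb Z^d$ with $\|b\|_1<N$.*

Apply this to the vector consisting of the edge weights and $D$, with $N=m+2$, and cap $k$ at $|X|$. The result is an equivalent instance on the same graph, with positive weights and $O(m^4)$ bits.

## 3 Relationship to Set Cover

We begin with two limits on what can be achieved. Both come from a reduction in [2] and [12, Lemma 3.1], which we recall because we need the shape of the network.

**Lemma 3.1.** *An instance $(\mathcal U,\mathcal F,k)$ of Set Cover can be transformed in polynomial time into an equivalent instance of MapPD with polynomially bounded weights and $\mathrm{ret}\le|X|=|\mathcal F|$.*

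*Proof.* *Reduction.* We may assume that no set is empty and that every item lies in some set. Create edges $(v_u,w_F)$ for $u\in F\in\mathcal F$ and edges $(w_F,x_F)$ for $F\in\mathcal F$, all of weight 1. Let $Q$ be one more than the number of these edges. Add an edge $(\rho,v_u)$ of weight $Q$ for each $u\in\mathcal U$. Keep $k$ and set $D=Q|\mathcal U|$.

*Correctness.* A set $S$ of taxa has diversity at least $D$ exactly when $E_S$ contains all edges leaving $\rho$. This means that $\{F:x_F\in S\}$ covers $\mathcal U$. Only the vertices $w_F$ can be reticulations. ∎

**Theorem 3.2.** *Unless NP ⊆ coNP/poly, MapPD has no polynomial kernel for the parameter $\mathrm{ret}+|X|$, and hence none for* ret.

*Proof.* Set Cover parameterized by $|\mathcal F|$ is Hitting Set parameterized by the size of the universe. That problem has no polynomial kernel unless NP ⊆ coNP/poly [6]. A polynomial kernel for MapPD would provide one: apply Lemma 3.1, apply the kernel, and reduce back using the NP-completeness of Hitting Set. ∎

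**Proposition 3.3.** *If MapPD with polynomially bounded weights can be solved in $O^*(c^{\mathrm{tw}})$ time, then so can Vertex Cover.*

*Proof.* Let $G$ be a graph without isolated vertices. Apply Lemma 3.1 with its edges as items and its vertices as sets. The network is a subdivision of $G$ together with pendant vertices and the vertex $\rho$. A decomposition of $G$ of width $t$ therefore gives one of the network of width at most $\max(t,2)+1$. ∎

Thus, lowering the base 2 in Theorem 4.2 below would also improve the classical $O^*(2^{\mathrm{tw}})$ algorithm for Vertex Cover.

## 4 Fixed-Parameter Tractability Results

### 4.1 Treewidth

The algorithm of [12] uses three states per vertex. Two suffice, because no vertex of a network has both several parents and several children.

**Theorem 4.1.** *MapPD can be solved in $O^*(3^{\mathrm{tw}})$ time.*

*Proof.* *Reduction.* For each $v\neq\rho$, create a Boolean variable $a_v$. Its *profit* $\omega^-(v)$ is the total weight of the edges entering $v$. For each $v\notin X\cup\{\rho\}$, create the clause
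$$C_v=\neg a_v\vee\bigvee_{(v,u)\in E}a_u .$$
Consider a satisfying assignment, and let $S$ be its set of true taxa. Every true vertex has an offspring in $S$, so the total profit of the true variables is at most $PD(S)$. Conversely, for any $S$, setting exactly the non-root ancestors of $S$ to true satisfies all clauses and earns $PD(S)$. It therefore suffices to maximize the profit over satisfying assignments with at most $k$ true taxa.

Let $H$ be the variable–clause incidence graph. It arises from $\mathcal N$ by splitting each $v\notin X\cup\{\rho\}$ into adjacent vertices $a_v$ and $C_v$ and then deleting $\rho$. Here $a_v$ receives the incoming edges and $C_v$ the outgoing edges. One of the two receives only a single edge, so each split is an edge subdivision. We thus obtain a nice decomposition of $H$ of width $t\le\max(\mathrm{tw},2)$.

*Definition of the Table.* Fix a node. Let $\alpha$ assign the variables in its bag, let $U$ be a set of clauses in its bag, and let $0\le j\le k$. Consider the extensions of $\alpha$ to the forgotten variables in which

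- exactly $j$ forgotten taxa are true, and
- every forgotten clause and every clause in $U$ is satisfied through an edge already introduced.

Let $\mathrm{DP}[\alpha,U,j]$ be the largest profit of the true forgotten variables in such an extension, or $-\infty$ if there is none.

*Algorithm.* A leaf stores 0 for $j=0$ and $-\infty$ otherwise. At the other nodes, write $\mathrm{DP}'$ and $\mathrm{DP}''$ for the tables of the children.

- **Introduce a variable.** Copy the entry for either value of the variable.
- **Introduce a clause $C$.** Copy the entry if $C\notin U$, and store $-\infty$ otherwise.
- **Introduce an edge $aC$.** Store $\mathrm{DP}'[\alpha,U\setminus\{C\},j]$ if the value $\alpha(a)$ satisfies $C$. Otherwise copy the entry.
- **Forget a clause $C$.** Store $\mathrm{DP}'[\alpha,U\cup\{C\},j]$.
- **Forget a variable $a_v$.** Take the better of its two values. For the value true, add $\omega^-(v)$, and use the child's entry for $j-1$ if $v\in X$. Entries for $j=-1$ are $-\infty$.
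- **Join.** Store the maximum of $\mathrm{DP}'[\alpha,U',j']+\mathrm{DP}''[\alpha,U\setminus U',j-j']$ over $U'\subseteq U$ and $0\le j'\le j$.

Return yes if some entry at the root is at least $D$.

*Correctness.* The first five cases follow directly from the definition of the table. At a join, every forgotten vertex belongs to one side, together with all its edges. Extensions on the two sides can therefore be chosen independently. Each clause of $U$ must be satisfied on at least one side, and $U'$ selects such a side.

*Running Time.* A bag with $a$ variables and $b$ clauses has $2^a3^b\le3^{t+1}$ triples $(\alpha,U,U')$. Each takes polynomial time. ∎

For small weights, we reach the base 2 by counting solutions.

**Theorem 4.2.** *MapPD can be solved in $O^*(2^{\mathrm{tw}}\cdot D)$ time.*

A *spin system* on a graph $(V,E)$ assigns a $2\times2$ matrix $M_e$ over a commutative ring to every edge. Its *value* is
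$$\sum_{\sigma\in\{0,1\}^V}\ \prod_{e=(u,v)\in E}M_e(\sigma_u,\sigma_v).$$
We express the generating polynomial
$$Z(y,z)=\sum_{S\subseteq X}y^{|S|}z^{PD(S)}$$
in this form by writing an OR constraint as a sum of two products. This device is known from probabilistic inference [5]. A related transform counts models in $O^*(2^t)$ time for incidence treewidth $t$ [16].

**Lemma 4.3.** *$Z(y,z)$ is the value of a spin system on $\mathcal N$. For a prime $p$ and given $y,z\in\mathbb F_p$, its matrices can be computed in polynomial time.*

*Proof.* A vector $b\in\{0,1\}^E$ is the indicator of some $E_S$ exactly when, at every $v\notin X\cup\{\rho\}$, each incoming edge carries the OR of the outgoing edges. This follows by induction from the taxa upwards. The edges entering taxa determine $S$.

Define $f_\rho(b)=1$, and $f_x(b)=y^{b_e}$ for a taxon $x$ with incoming edge $e$. For a reticulation $v$, define
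$$f_v(b)=\prod_{e\ni v}b_e+\prod_{e\ni v}(1-b_e).$$
For any other vertex $v$, with incoming edge $e$ and outgoing edges $e_1,\dots,e_d$, define
$$f_v(b)=b_e+(1-2b_e)\prod_{i=1}^d(1-b_{e_i}).$$
In the last two cases, $f_v(b)$ is 1 if the condition at $v$ holds and 0 otherwise. Hence
$$Z(y,z)=\sum_{b}\prod_{e}z^{\omega(e)b_e}\prod_v f_v(b).$$

Every $f_v$ has the form $\sum_{i\in\{0,1\}}\prod_{e\ni v}g_{v,e,i}(b_e)$, where the second product is zero for the root and the taxa. Expand $\prod_v f_v$, and let $\sigma_v$ record the summand chosen at $v$. For fixed $\sigma$, the sum over $b$ factors over the edges. The factor of $e=(u,v)$ is $M_e(\sigma_u,\sigma_v)$, where
$$M_e(i,j)=g_{u,e,i}(0)\,g_{v,e,j}(0)+z^{\omega(e)}g_{u,e,i}(1)\,g_{v,e,j}(1).\qquad ∎$$

**Lemma 4.4.** *MapPD can be decided in $O^*(D)$ time plus $O^*(D)$ evaluations of spin systems on $\mathcal N$ over prime fields of size $O^*(D)$.*

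*Proof.* Replace each weight $\omega(e)$ by $\min(\omega(e),D)$, which preserves the answer. Then $Z$ has degree at most $|X|$ in $y$ and at most $W:=mD\ge|X|$ in $z$.

Use a sieve to find the $|X|+1$ smallest primes above $W$. They are among the first $2W+1$ primes, so they have size $O^*(D)$. For each such prime $p$, evaluate $Z$ modulo $p$ on $\{0,\dots,|X|\}\times\{0,\dots,W\}$ using Lemma 4.3. Fast interpolation in each variable recovers $Z$ modulo $p$ in $O^*(D)$ time [18].

The coefficients of $Z$ lie between 0 and $2^{|X|}$, and the product of the primes exceeds $2^{|X|}$. A coefficient is therefore nonzero exactly when it is nonzero modulo one of the primes. Return yes if this holds for some monomial $y^jz^d$ with $j\le k$ and $d\ge D$. ∎

*Proof of Theorem 4.2.* By Lemma 4.4, it suffices to evaluate a spin system in $O^*(2^{\mathrm{tw}})$ time. Take a nice decomposition. For each node and each assignment to its bag, store the sum, over all assignments to the forgotten vertices, of the product of the entries of the introduced edges.

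A leaf stores 1. Introducing a vertex copies entries, introducing an edge multiplies by its matrix entry, and forgetting a vertex adds two entries. A join multiplies the two tables entry by entry, since its two sides have disjoint forgotten vertices and disjoint edges. The root stores the value. Each node takes $O(2^{\mathrm{tw}})$ field operations. ∎

### 4.2 Level

Spin systems also let us transfer algorithms for #3-SAT to MapPD.

**Theorem 4.5.** *Suppose that the satisfying assignments of a 3-CNF formula with at most $s$ clauses can be counted in time $\tau(s)$, where $\tau$ is nondecreasing. Then MapPD can be solved in $O^*(\tau(O(\ell+1))\cdot D)$ time.*

The preprints [3, 13] give deterministic algorithms that count the satisfying assignments of a 3-CNF formula on $n$ variables in $O^*(2^{o(n)})$ time. We use this result as it is stated in [9, Section 1].

**Corollary 4.6** (using [3, 13]). *MapPD can be solved in $O^*(2^{o(\ell)}\cdot D)$ time. In particular, it can be solved in $O^*(2^{o(\mathrm{ret})})$ time on binary networks with polynomially bounded weights.*

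The next lemma removes the matrix entries. Related results on weighted counting are surveyed in [9]. We include a proof that needs only unweighted counting.

**Lemma 4.7.** *Under the hypothesis of Theorem 4.5, a spin system on a connected graph with $s$ edges and nonnegative $B$-bit integer entries can be evaluated in $\tau(O(s))\cdot\mathrm{poly}(s,B)$ time.*

*Proof.* If $s\le 1$ or $B\ge2^s$, sum over the at most $2^{s+1}$ assignments. Assume otherwise.

The value has $O(sB)$ bits. By the Chinese remainder theorem and Chebyshev's bound, it is determined by its residues modulo the primes up to $O(sB)$. Reducing the entries modulo these primes leaves polynomially many integer systems whose entries have $O(\log(sB))=O(s)$ bits. We apply the same step to each of them. It remains to evaluate systems modulo primes $p=O(s^2)$.

Find a generator $\gamma$ of $\mathbb F_p^\times$, and write each nonzero entry as $\gamma^a$ with $0\le a<p$. Let $N_h$ count the assignments $\sigma$ that select no zero entry and whose selected exponents sum to $h$. The value modulo $p$ is $\sum_{h=0}^{sp}N_h\gamma^h$.

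We recognize the assignments counted by $N_h$ with a Boolean circuit of $O(s)$ gates of fan-in two. For each of the $4s$ matrix entries, an indicator gate tests whether $\sigma$ selects it. The circuit rejects if a zero entry is selected.

Write the exponents in base $\lceil\sqrt s\rceil$, using $O(1)$ digits. For each digit position, partition the indicators of the nonzero entries by their digit, and count the true indicators in each class. Counting $u$ bits takes $O(u)$ gates, so all counters together take $O(s)$ gates. The sum of the exponents is a fixed linear combination of these $O(\sqrt s)$ counts, with $O(\log s)$-bit coefficients. Computing it and comparing it with $h$ takes $O(\sqrt s\log^2s)=O(s)$ further gates.

Introducing a variable for each gate gives a 3-CNF formula with $O(s)$ clauses and exactly $N_h$ satisfying assignments. ∎

*Proof of Theorem 4.5.* By Lemma 4.4, it suffices to evaluate spin systems on $\mathcal N$ over $\mathbb F_p$.

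First consider a system on a single block. Summing out a vertex of degree two replaces its two edges by one edge. The new matrix is the product of the two old ones, suitably transposed. Parallel edges are merged by multiplying their matrices entry by entry. These steps preserve the value and do not increase $|E|-|V|+1$. The graph stays 2-connected unless it becomes a single edge.

We end with a single edge or with a graph of minimum degree at least three. In the second case, its number $s$ of edges satisfies $s-2s/3+1\le\ell$, so $s<3\ell$. We view the entries as integers and apply Lemma 4.7.

If there are several blocks, choose one that contains exactly one cut vertex $v$. Evaluate this block once for each value of $\sigma_v$. A value is enforced by zeroing a row or column of a matrix at $v$. Multiply the two results into the corresponding rows or columns of a matrix at $v$ outside the block. Then delete the block except for $v$, which leaves the total value unchanged. Repeating this takes at most $2m$ block evaluations. ∎

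## 5 A Linear Kernelization for Reticulation-Edges

We now prove the main result.

**Theorem 5.1.** *Given an instance of MapPD with $r\ge1$, one can compute an equivalent instance with at most $6r$ taxa, $16r$ vertices and $17r$ edges, and with budget at most $3r$. The computation takes $O(m)$ arithmetic operations on integers of $O(\log(mD\max_e\omega(e)))$ bits.*

We assume $1\le k<|X|$, since other instances can be decided directly. A set is *optimal* if it has maximum diversity among the sets of exactly $k$ taxa. As $PD$ is monotone, the answer is yes exactly when optimal sets have diversity at least $D$.

We first remove ties. Number the taxa from 1 to $|X|$. Multiply $D$ and all weights by $|X|^2$, and then add $i$ to the weight of the edge entering the $i$th taxon. The additions sum to less than $|X|^2$, so the answer is unchanged. Comparing residues modulo $|X|^2$ gives the following property.

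> (∗) Nonempty directed paths that end in different taxa have different weights.

Let $T$ be the spanning forest obtained by deleting all $q$ reticulation edges. Each component of $T$ is an out-tree rooted at $\rho$ or at a reticulation. We split $T$ into longest paths. On trees, this decomposition underlies the greedy algorithm [14, 17] and the computation of $k$-tree cores [15]. Our task is to control how reticulations change the values of the paths.

**Definition 5.2.**

- If a vertex $v$ reaches a taxon in $T$, its *champion* $c(v)$ is the taxon at the end of the heaviest such path. It is unique by (∗). A taxon is its own champion.
- For $x\in X$, let $P_x$ be the set of edges $(u,v)$ of $T$ with $c(v)=x$.
- Let $L$ be the set of champions of reticulations. Thus $|L|\le\mathrm{ret}$.
- For $x\in X\setminus L$, let $\mathrm{hi}(x)=\omega(P_x)$ and $\mathrm{lo}(x)=\omega(P_x\setminus E_L)$.

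Every vertex on the $T$-path from $v$ to $c(v)$ has champion $c(v)$. Hence each $P_x$ is a nonempty path ending in $x$, and these paths are pairwise edge-disjoint.

If an edge of a directed path lies in $E_L$, then so do all earlier edges. For $x\notin L$, the last edge of $P_x$ is not in $E_L$, so $P_x\setminus E_L$ is a nonempty final segment of $P_x$. By (∗), the values $\mathrm{hi}(x)$ are pairwise distinct, and so are the values $\mathrm{lo}(x)$.

For $S\subseteq X$, define
$$\Phi(S)=PD(S\cap L)+\sum_{x\in S\setminus L}\omega(P_x\setminus E_{S\cap L}).$$
Once $S\cap L$ is fixed, this function is additive in the remaining taxa. The term of $x$ always lies between $\mathrm{lo}(x)$ and $\mathrm{hi}(x)$.

**Lemma 5.3.** *Every $S\subseteq X$ satisfies $\Phi(S)\le PD(S)$. Equality holds if $S$ is optimal.*

*Proof.* The value $\Phi(S)$ is the weight of
$$F=E_{S\cap L}\cup\bigcup_{x\in S\setminus L}P_x .$$
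Since $F\subseteq E_S$, the inequality follows.

Now let $S$ be optimal. Call a vertex *active* if it has an offspring in $S$. Call an active vertex *plain* if none of its descendants, including itself, is an active reticulation. All paths from a plain vertex to $S$ lie in $T$, so a plain vertex has a champion. Active descendants of a plain vertex are plain.

We claim that $c(v)\in S$ for every plain vertex $v$. Otherwise, choose a counterexample $v$ such that no proper descendant is a counterexample, and let $y=c(v)\notin S$. An active taxon lies in $S$, so $v$ is not a taxon. It therefore has an active child $v'$. This child is plain, and $x:=c(v')\in S$ by the choice of $v$. Let $Q_x$ and $Q_y$ be the $T$-paths from $v$ to $x$ and to $y$.

Every vertex of $Q_y$ has champion $y$. If one of them other than $v$ were active, it would be a lower counterexample. Hence $Q_y\cap E_S=\emptyset$.

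Every vertex of $Q_x$ after $v$ has in-degree one in $\mathcal N$. So the head of any edge in $E_{\{x\}}\setminus Q_x$ is an ancestor of $v$, and this edge lies in $E_{\{y\}}$. Exchanging $x$ for $y$ thus loses at most $Q_x$ and gains all of $Q_y$. Since $y=c(v)$, we have $\omega(Q_y)>\omega(Q_x)$. This contradicts optimality and proves the claim.

It remains to show $E_S\subseteq F$. Let $e=(u,v)\in E_S$. If $v$ is plain, then $e$ is an edge of $T$ and lies in $P_{c(v)}$, where $c(v)\in S$. This gives $e\in F$, since $P_x\subseteq E_{S\cap L}$ for $x\in S\cap L$.

If $v$ is not plain, choose a lowest active reticulation $w$ among its descendants. The only child $w'$ of $w$ is plain. Hence $c(w)=c(w')\in S\cap L$, and $e\in E_{S\cap L}$. ∎

**Corollary 5.4.** *Let $S$ be optimal, and let $x,y\in X\setminus L$ with $x\in S$ and $y\notin S$. Then $\mathrm{hi}(x)\ge\mathrm{lo}(y)$.*

*Proof.* The set $S'=(S\setminus\{x\})\cup\{y\}$ satisfies $S'\cap L=S\cap L$. By optimality and Lemma 5.3,
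$$\Phi(S)=PD(S)\ge PD(S')\ge\Phi(S')\ge\Phi(S)-\mathrm{hi}(x)+\mathrm{lo}(y).\qquad ∎$$

A single reticulation can lower the contributions of arbitrarily many taxa. The next lemma shows that only few contributions can cross any fixed threshold.

**Lemma 5.5.** *For every number $\lambda$, at most $q$ taxa $x\in X\setminus L$ satisfy $\mathrm{lo}(x)<\lambda\le\mathrm{hi}(x)$.*

*Proof.* We map these taxa injectively to reticulation edges. For such a taxon $x$, the set $P_x\cap E_L$ is a nonempty initial segment of $P_x$. Let $v_x$ be its last vertex. Then $c(v_x)=x$, and the $T$-path from $v_x$ to $x$ has weight $\mathrm{lo}(x)$.

Choose a path in $\mathcal N$ from $v_x$ to a taxon $z\in L$, and let $w$ be a reticulation with $c(w)=z$. Then $w$ is the root of the component of $T$ that contains $z$. If the chosen path lay in $T$, then $v_x$ would lie on the $T$-path from $w$ to $z$. This would give $x=c(v_x)=z\in L$, which is false. So the path contains a reticulation edge. Let $f_x$ be the first one. Its tail is a descendant of $v_x$ in $T$.

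Suppose that $f_x=f_y$ for two different such taxa. Then $v_x$ and $v_y$ have a common descendant in $T$, and they differ because their champions differ. By symmetry, let $v_x$ be a proper ancestor of $v_y$ in $T$.

The edge of $T$ entering $v_x$ belongs to $P_x$ and hence not to $P_y$. Thus $P_y$ is contained in the $T$-path from $v_x$ to $y$. That path is lighter than the $T$-path from $v_x$ to its champion $x$. We obtain
$$\mathrm{hi}(y)<\mathrm{lo}(x)<\lambda\le\mathrm{hi}(y),$$
a contradiction. ∎

We need only one reduction rule, applied once. Let $\alpha$ be the $(k-|L|)$th largest value of hi, or $\infty$ if $k\le|L|$. Let $\beta$ be the $k$th largest value of lo, or $0$ if $|X\setminus L|<k$. Define
$$X_{\rm in}=\{x\in X\setminus L:\mathrm{lo}(x)\ge\alpha\},\qquad X_{\rm out}=\{x\in X\setminus L:\mathrm{hi}(x)<\beta\}.$$

**Reduction Rule 1.** Restrict the choice of taxa to $X^*=X\setminus(X_{\rm in}\cup X_{\rm out})$. Set $k^*=k-|X_{\rm in}|$ and $D'=D-PD(X_{\rm in})$. Let $\omega'$ be zero on $E_{X_{\rm in}}$ and equal to $\omega$ elsewhere.

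**Lemma 5.6.** *The instance is a yes-instance if and only if some $S\subseteq X^*$ satisfies $|S|\le k^*$ and $\omega'(E_S)\ge D'$. Moreover, $|X^*|\le6r$ and $0\le k^*\le3r$. Rule 1 takes $O(m)$ arithmetic operations.*

*Proof.* *Correctness.* Let $S$ be optimal, and suppose that $y\in X_{\rm in}\setminus S$. By Corollary 5.4, every $x\in S\setminus L$ has $\mathrm{hi}(x)\ge\mathrm{lo}(y)\ge\alpha$. Together with $y$, this gives at least $k-|L|+1$ taxa with $\mathrm{hi}\ge\alpha$. But there are exactly $k-|L|$ such taxa. Hence $X_{\rm in}\subseteq S$.

Suppose next that $x\in X_{\rm out}\cap S$. There are $k$ taxa $y$ with $\mathrm{lo}(y)\ge\beta>\mathrm{hi}(x)$. They differ from $x$, and they all lie in $S$ by Corollary 5.4. This contradicts $|S|=k$. Hence $X_{\rm out}\cap S=\emptyset$.

In particular, $X_{\rm in}$ and $X_{\rm out}$ are disjoint, and every optimal set consists of $X_{\rm in}$ and $k^*$ taxa of $X^*$. The equivalence follows because every $S'\subseteq X^*$ satisfies
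$$PD(X_{\rm in}\cup S')=PD(X_{\rm in})+\omega'(E_{S'}).$$

*Size.* We claim that
$$|X_{\rm in}|\ge k-|L|-q\qquad\text{and}\qquad|X\setminus(L\cup X_{\rm out})|\le k+q .$$
The first bound is trivial if $k\le|L|$. Otherwise, exactly $k-|L|$ taxa have $\mathrm{hi}\ge\alpha$. By Lemma 5.5, at most $q$ of them have $\mathrm{lo}<\alpha$.

The second bound is trivial if $|X\setminus L|<k$. Otherwise, exactly $k$ taxa have $\mathrm{lo}\ge\beta$. By Lemma 5.5, at most $q$ further taxa have $\mathrm{hi}\ge\beta$.

It follows that $k^*\le|L|+q\le3r$ and
$$|X^*|\le|L|+(k+q)-(k-|L|-q)=2|L|+2q\le6r .$$

*Running Time.* One bottom-up pass over $T$ finds all champions. Backward searches find $E_L$ and $E_{X_{\rm in}}$. Since the paths $P_x$ are edge-disjoint, all values of hi and lo take $O(m)$ additions. We find $\alpha$ and $\beta$ by linear-time selection [1]. ∎

It remains to discard the unused part of the network and restore positive weights.

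*Proof of Theorem 5.1.* *Algorithm.* Remove ties and apply Rule 1. If $X^*=\emptyset$ or $D'\le0$, the answer is known, and we output an equivalent instance with a single edge. Otherwise, proceed as follows.

1. Delete every vertex that is not an ancestor of a taxon in $X^*$.
2. Call a remaining vertex *redundant* if it now has in- and out-degree one and its child is not a reticulation. Replace every maximal path whose internal vertices are redundant by one edge of the same $\omega'$-weight.
3. Let $m^*$ be the resulting number of edges. Set $\omega^*(e)=(m^*+1)\omega'(e)+1$ and $D^*=(m^*+1)D'$. Output this network with $k^*$ and $D^*$.

*Correctness.* After Step 1, every remaining vertex keeps all its parents, and the sinks are exactly $X^*$. Each edge created in Step 2 has a head of in-degree one, so no parallel edges arise. The output is therefore a network, and none of ret, $r$ and $q$ has increased.

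Step 1 preserves $E_S$ for every $S\subseteq X^*$. Step 2 preserves $\omega'(E_S)$, because $E_S$ contains either all or none of the edges of a replaced path. After Step 3, the diversity of $S$ is $(m^*+1)\omega'(E_S)+|E_S|$. Since $|E_S|\le m^*$, this is at least $D^*$ exactly when $\omega'(E_S)\ge D'$. Equivalence follows from Lemma 5.6.

*Size.* In the output network,
$$\sum_v(\deg^+(v)-1)\le r-1 .$$
Each taxon contributes $-1$ to this sum, so at most $|X^*|+r-1$ vertices have out-degree at least two. A vertex of out-degree one is the root, a reticulation, or the tail of a reticulation edge. There are at most $1+\mathrm{ret}+q$ of these. The number of vertices is thus at most
$$2|X^*|+r+\mathrm{ret}+q=2|X^*|+2q\le16r .$$
The number of edges is at most $16r+r-1$.

*Running Time.* Removing ties, applying Rule 1 and performing the three steps each take $O(m)$ operations. The two rescalings multiply the total weight and $D$ by factors polynomial in $m$. ∎

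Theorem 2.1 now bounds the encoding length.

**Corollary 5.7.** *MapPD has a kernel with $O(r)$ vertices and edges and $O(r^4)$ bits.*

The bound of $17r$ edges cannot be lowered to $r$ unless P = NP.

**Proposition 5.8.** *Let $r_0\ge1$ be a constant. Unless P = NP, no polynomial-time algorithm maps every instance of MapPD with $r\ge r_0$ to an equivalent instance with at most $r$ edges.*

*Proof.* A network has at least two vertices, so an output with at most $r$ edges has parameter at most $r-1$. Apply the supposed algorithm repeatedly, shortening the weights with Theorem 2.1 after each round. All intermediate instances have polynomial size. After at most $r$ rounds, the parameter is below $r_0$. The $O^*(2^{\mathrm{ret}})$ algorithm of [12] then takes polynomial time. This solves the NP-hard problem MapPD in polynomial time. ∎

## 6 Discussion

On a tree, ranking the paths $P_x$ by weight solves MapPD. On a network, two such rankings settle all but $6r$ taxa. The resulting kernel has an asymptotically optimal number of edges unless P = NP. In contrast, a polynomial kernel for the number of reticulations would imply NP ⊆ coNP/poly.

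Large weights account for the remaining gaps. The kernel has $O(r)$ edges but $O(r^4)$ bits, and we do not know the best exponent for its encoding length. We also do not know whether the factor $D$ can be removed from Theorem 4.2 or Corollary 4.6. For arbitrary weights, our $O^*(3^{\mathrm{tw}})$ bound and the $O^*(2^{\mathrm{sw}})$ bound of [10] are incomparable. The other question of [12] about MapPD, whether it is W[2]-complete for the parameter $k$, is not settled here.
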